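# Ghost terms in the resolution of $n+1$ general quadrics in an odd number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliore and Miró-Roig conjectured that the minimal free resolution of $n+1$ general forms of equal degree in $n$ variables has no ghost terms. For quadrics, the open case is that of odd $n$. In characteristic zero, we prove the conjecture in the first and last $n/6-O(\sqrt n)$ homological degrees. We also prove it asymptotically in all but $O(\sqrt{n\log n})$ homological degrees, with a relative error that decays like a Gaussian in the distance from the middle. Corresponding statements hold for the linked Gorenstein ring.

## 1. Introduction

Let $Q=\mathsf k[x_1,\dots,x_n]$, with $\mathsf k$ of characteristic zero. At most $n$ general forms in $Q$ are resolved by their Koszul complex. For $n+1$ general forms, the Hilbert function follows from the Lefschetz theorem of Stanley [St] and Watanabe [Wa]. The Hilbert function cannot detect a *ghost term*, that is, a summand $Q(-d)$ shared by two consecutive modules of the minimal resolution. Migliore and Miró-Roig [MM, Conjecture 5.8] conjectured that there are no ghost terms when the forms have equal degree.

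Let $R$ be defined by $n+1$ general quadrics. For even $n$, the Betti numbers of $R$ are known [MM]. For $n=2m-1$, the Betti table is that of the Koszul complex in rows $0,\dots,m-2$ and vanishes beyond row $m$; see also [PR]. The conjecture thus concerns cancellation between rows $m-1$ and $m$.

Diethorn, Güntürkün, Hardesty, Mete, Şega, Sobieska and Veliche [D1, Section 8] bounded these rows by the Betti numbers of
$$\widetilde R=Q/(x_1^2,\dots,x_n^2,(x_1+\dots+x_n)^2),$$
which they computed in [D2]. They deduced that $\beta_{2,m+2}(R)=0$ and that $R$ is level. Dannetun [Da] extended the computation of [D2] to other powers of linear forms. Specializing to $\widetilde R$ cannot eliminate more ghost terms, because $\beta_{i,i+m}(\widetilde R)\neq0$ for $3\le i\le m-1$. We instead study how the ghost terms of $\widetilde R$ cancel under a first order deformation.

The predicted Betti numbers are
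$$c_i=\sum_{s=0}^{i-1}(-1)^s\left[\binom{2m}{m+s}-\binom{2m}{m+s+1}\right]\binom{n}{i-1-s}.$$

**Main Theorem.** *Let $\mathsf k$ have characteristic zero and let $n=2m-1\ge7$. Let $R=Q/(f_1,\dots,f_{n+1})$ be defined by general quadrics, and set $A=Q/((f_1,\dots,f_n):f_{n+1})$. Let $1\le i\le m-3$ and set $g_i=\beta_{i,i+m}(R)$.*

*(A) The ring $R$ has the following properties.*

1. *$\beta_{n+2-i,\,n+1+m-i}(R)=g_i$ and $\beta_{i+1,\,i+m}(R)=\beta_{n+1-i,\,n+1+m-i}(R)=c_i+g_i$.*
2. *If $6i\le n-3\sqrt n$, then $g_i=0$.*
3. *If $m-i\ge\sqrt{2m}$, then $c_i>0$ and*
$$g_i\le 4n^4\,e^{-(m-i)^2/(15m)}\,c_i .$$
*In particular, $g_i\le 4c_i/n^3$ whenever $m-i\ge 8\sqrt{n\log n}$.*

*(B) The Gorenstein ring $A$ satisfies $\beta_{i-1,\,i+m-2}(A)=g_i$ and $\beta_{i,\,i+m-2}(A)=c_i+g_i$.*

Parts (A.1) and (B) are bookkeeping, and are proved in Lemma 2.3. The conjecture predicts that $g_i=0$. Part (A.2), proved in Section 4, confirms it in asymptotically one third of the homological degrees, where [D1] gives $g_1=g_2=0$. Part (A.3), proved in Section 5, shows that the predicted values are asymptotically correct in all but a vanishing fraction of the homological degrees.

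We do not prove the whole conjecture. Exact vanishing remains open for $i$ roughly between $n/6$ and $n/2$, and (A.3) gives no information close to the middle of the resolution.

The proofs begin with the $\mathfrak{sl}_2$-action that underlies the Lefschetz property of $Q/(x_1^2,\dots,x_n^2)$. In Section 3 we use it to bound $g_i$ by the kernels of two explicit operators, each a general combination of commuting operators. For (A.2) we use a commutator inequality of Bochner–Kodaira type. For (A.3) we iterate a perturbation principle that appears in work of Adiprasito [Ad] and in the Wong sequence method of Bläser, Jindal and Pandey [BJP]. We combine it with an operator form of the normalized matching inequality, as in Gurvits [Gu].

## 2. Preliminaries

In this section we reduce the Main Theorem to estimates for the numbers $g_i$. All Betti numbers are taken over $Q$.

**Setting 2.1.** Let $n=2m-1\ge7$. Call $R=Q/(f_1,\dots,f_{n+1})$ *admissible* if the $f_j$ are quadrics, $P=Q/(f_1,\dots,f_n)$ is a complete intersection, and multiplication by $f=f_{n+1}$ on $P$ has maximal rank in each degree. Put $a_s=\binom{2m}{m+s}$. An admissible ring has $R_{>m}=0$, and
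$$\operatorname{Hilb}_R(t)=(1-t)(1+t)^{2m}+\sum_{s=0}^m(a_s-a_{s+1})t^{m+1+s}.\tag{2.1}$$

**2.2.** The admissible rings form a Zariski open set of the parameter space. It contains $\widetilde R$ by [St], [Wa]; see [D1, Section 4]. The Hilbert function is constant on this set, so each graded Betti number is upper semicontinuous there. The general values are given by ranks of matrices defined over $\mathbb Q$, so they do not depend on $\mathsf k$. From now on $g_i$ denotes the general value. Thus $g_i\le\beta_{i,i+m}(R')$ for every admissible ring $R'$ over $\mathbb C$.

**Lemma 2.3.** *Statements* (A.1) *and* (B) *of the Main Theorem hold.*

*Proof.* The Koszul complex on $f_1,\dots,f_{n+1}$ has homology $R$ in degree $0$ and
$$N=(0:_Pf)(-2)\cong\operatorname{Hom}_{\mathsf k}(R,\mathsf k)(-n-2)$$
in degree $1$, and no other homology. Let $U$ be the span of the $f_j$, placed in degree $2$. There is an exact sequence
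$$\operatorname{Tor}_{p-1}(N,\mathsf k)_d\to(\textstyle\bigwedge^pU)_d\to\operatorname{Tor}_p(R,\mathsf k)_d\to\operatorname{Tor}_{p-2}(N,\mathsf k)_d\to(\bigwedge^{p-1}U)_d .$$
Since $N_{\le m}=0$, we get $\operatorname{Tor}_p(R,\mathsf k)_d\cong(\bigwedge^pU)_d$ for $d-p\le m-2$. Moreover, $\operatorname{Tor}_{p-2}(N,\mathsf k)_d$ is dual to $\operatorname{Tor}_{n+2-p}(R,\mathsf k)_{2n+2-d}$. Hence
$$\beta_{p,d}(R)=\beta_{n+2-p,\,2n+2-d}(R)\qquad\text{when } d\notin\{2p,2p-2\}.$$

Now let $d=i+m\le 2m-3$, and compare coefficients of $t^d$ in $\sum(-1)^p\beta_{p,e}t^e=(1-t)^n\operatorname{Hilb}_R(t)$. The rows up to $m-2$ account for the term $(1-t^2)^{2m}$ coming from (2.1). The remaining terms give $\beta_{i+1,d}-\beta_{i,d}=c_i$. This proves (A.1).

For (B), use the sequence $0\to A(-2)\to P\to R\to0$, together with the vanishing of $\operatorname{Tor}_p(P,\mathsf k)_{i+m}$ for $p\le i+1$. $\square$

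**Lemma 2.4.** *If $i\ge1$ and $m-i\ge\sqrt{2m}$, then $c_i\ge n^{-4}\,2^n\binom ni$.*

*Proof.* Set $B(t)=\sum_{s\ge0}(-1)^sa_st^s$ and $\Phi(t)=(1+t)^{2m}B(t)=\sum y_it^i$. Pascal's rule gives $c_i=y_i-a_0\binom ni$, where $c_i=0$ for $i\le0$.

The relation $(m+s+1)a_{s+1}=(m-s)a_s$ gives $t(1-t)B'+m(1+t)B=ma_0$. Therefore
$$t(1-t^2)\Phi'+m(1+3t^2)\Phi=ma_0(1+t)^{n+2}.$$
Take the coefficient of $t^i$ and use $\binom{n+2}i=\binom ni+2\binom n{i-1}+\binom n{i-2}$. This yields
$$(m+i)c_i+(3m-i+2)c_{i-2}=\rho_i,\qquad\text{where }\ \rho_i=a_0\binom{2m}{i-1}\frac{m-i+1}{m}.\tag{2.2}$$

Put $\delta=m-i$, so that $(\delta+1)(\delta+3)\ge 2m$. By induction we may assume that $c_{i'}\ge0$ for all $i'<i$. If $i\ge3$, then (2.2) gives $c_{i-2}\le\rho_{i-2}/(m+i-2)$. Consequently
$$\frac{(3m-i+2)c_{i-2}}{\rho_i}\le\frac{(i-2)(3m-i+2)}{(2m-i+2)(m+i-2)}\cdot\frac{(m-\delta-1)(\delta+3)}{(m+\delta+3)(\delta+1)}\le\frac{m}{m+\delta+3}.$$
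Here the first factor is at most $1$ because $i-2\le m$, and $(m-\delta-1)(\delta+3)\le m(\delta+1)$. The resulting bound is trivial for $i\le2$. Hence
$$c_i\ge a_0\binom{2m}{i-1}\frac{(\delta+1)(\delta+3)}{m(m+i)(m+\delta+3)}\ge\frac{a_0}{2m^2}\binom{2m}{i-1}.$$
To finish, use $a_0\ge2^n/\sqrt m$, $\binom ni\le n\binom{2m}{i-1}$ and $2m^{5/2}\le n^3$. $\square$

## 3. A first order deformation of $\widetilde R$

In this section we bound $g_i$ by the kernels of two explicit operators. From here on, $\mathsf k=\mathbb C$ and $P=Q/(x_1^2,\dots,x_n^2)$.

**Notation 3.1.** Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n$, and set $M=\Lambda\otimes P$. Give $M$ the Hermitian inner product with orthonormal basis $\theta_Ix_S$, for $I,S\subseteq\{1,\dots,n\}$. A star denotes the adjoint.

Write $\theta_j$ for left multiplication on $\Lambda$ and $e_j$ for multiplication by $x_j$ on $P$. Put $h_j=[e_j,e_j^*]$ and $\nu_j=e_je_j^*$, so that $h_j=\nu_j-(1-\nu_j)$. The operators
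$$E=\sum e_j,\qquad F=\sum e_j^*,\qquad H=\sum h_j$$
define an action of $\mathfrak{sl}_2$, and $\Lambda\otimes P_d$ has weight $2d-n$. We use two standard facts: $E^r$ is injective in weight $-r$, and a vector of weight $-1$ killed by $E^2$ is killed by $F$.

The operators
$$\psi_j^+=\theta_je_j,\qquad\psi_j^0=\theta_jh_j,\qquad\psi_j^-=\theta_je_j^*$$
all anticommute and have square zero. They satisfy
$$[E,\psi_j^+]=0,\qquad[E,\psi_j^0]=-2\psi_j^+,\qquad[E,\psi_j^-]=\psi_j^0,$$
$$[F,\psi_j^+]=-\psi_j^0,\qquad[F,\psi_j^0]=2\psi_j^-,\qquad[F,\psi_j^-]=0.$$
Let $D_+,D_0,D_-$ be their sums over $j$.

Let $\mathcal B$ be the space of symmetric $n\times n$ matrices with zero diagonal. For $b\in\mathcal B$ set
$$\Gamma_+=\sum_{j,k}b_{jk}\psi_j^+\psi_k^0,\qquad\Gamma_0=2\sum_{j,k}b_{jk}\psi_j^+\psi_k^-,\qquad\Gamma_-=2\sum_{j,k}b_{jk}\psi_j^-\psi_k^0 .$$
Since $b$ is symmetric, we have $[E,\Gamma_+]=0$, $[F,\Gamma_+]=\Gamma_0$ and $[F,\Gamma_0]=\Gamma_-$.

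**Lemma 3.2.** *Let $b\in\mathcal B$. There is a subspace $\mathcal K\subseteq\Lambda^i\otimes P_{m-1}$, of dimension at least $g_i$, such that every $\xi\in\mathcal K$ and $\eta=E\xi$ satisfy*
$$F\xi=0,\qquad2\Gamma_+\xi=\Gamma_0\eta,\qquad\Gamma_0\xi=\Gamma_-\eta.\tag{3.1}$$

*Proof.* Suppose that $R'=P/(f)$ is admissible. Since $R'_{m+1}=0$, the space $\operatorname{Tor}_i(R',\mathbb C)_{i+m}$ is the cokernel of the Koszul differential $\bigwedge^{i+1}Q_1\otimes R'_{m-1}\to\bigwedge^iQ_1\otimes R'_m$. The Gorenstein pairing on $P$ identifies the dual of $R'_d$ with $(0:_Pf)_{n-d}$. Thus
$$\beta_{i,i+m}(R')=\dim\{\xi\in\Lambda^i\otimes P_{m-1}: D_+\xi=0,\ f\xi=0\}.$$

Set $q=\sum_{j<k}b_{jk}x_jx_k$ and $f_\varepsilon=(x_1+\dots+x_n)^2-\varepsilon q$. The ring $P/(f_\varepsilon)$ is admissible for general $\varepsilon$. By 2.2, the common kernel of $D_+$ and $E^2-\varepsilon q$ on $\Lambda^i\otimes P_{m-1}\otimes\mathbb C[\varepsilon]$ has rank at least $g_i$. This kernel is a saturated submodule, so its reduction $\mathcal K$ modulo $\varepsilon$ has dimension at least $g_i$. For each $\xi\in\mathcal K$ there is $\xi_1\in\Lambda^i\otimes P_{m-1}$ with
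$$D_+\xi=D_+\xi_1=0,\qquad E^2\xi=0,\qquad E^2\xi_1=q\xi.$$

The vector $\xi$ has weight $-1$. Hence $F\xi=0$, $E\eta=0$ and $F\eta=\xi$. The relations $[F,D_+]=-D_0$ and $[F,D_0]=2D_-$ then give $D_0\xi=D_-\xi=0$.

We apply $D_0D_-$ to the equation $E^2\xi_1=q\xi$. For the left side, use
$$D_-E^2=E^2D_--2ED_0-2D_+,\qquad D_0E=ED_0+2D_+ .$$
The $D$'s anticommute and $D_+\xi_1=0$, so $D_0D_-E^2\xi_1=E^2D_0D_-\xi_1$. For the right side, use $[D_-,e_j]=-\psi_j^0$ and $[D_0,e_k]=2\psi_k^+$. These give
$$D_0D_-q\xi=-D_0\sum_{j,k}b_{jk}\psi_j^0e_k\,\xi=-2\Gamma_+\xi.$$
So $\Gamma_+\xi$ lies in the image under $E^2$ of the weight space of weight $-3$.

The vector $\Gamma_+\eta$ has weight $3$ and is killed by $E$. Therefore $F\Gamma_+\eta=\frac1{12}E^2F^3\Gamma_+\eta$ lies in the same image. Also
$$E(3\Gamma_+\xi-F\Gamma_+\eta)=3\Gamma_+\eta-H\Gamma_+\eta=0.$$
Since $E^3$ is injective in weight $-3$, we conclude that $3\Gamma_+\xi=F\Gamma_+\eta=\Gamma_0\eta+\Gamma_+\xi$. This is the second equation in (3.1). Applying $F$ to it gives the third. $\square$

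We now extract leading terms from (3.1) with respect to a further grading.

**Notation 3.3.** Let $M(i,d,u)$ be the span of the $\theta_Ix_S$ with $|I|=i$, $|S|=d$ and $|I\cap S|=u$. Let $o_j=\theta_j^*\theta_j$ be the projection onto the basis vectors with $j\notin I$. Set
$$F'=\sum_jo_je_j^*,\qquad L(i,d,u)=M(i,d,u)\cap\ker F'.$$
The operator $F'$ preserves $u$, while $F-F'$ lowers $u$ by one. For $j\neq k$ put
$$\sigma_{jk}=e_j\nu_k-\nu_je_k,\qquad s_{jk}=\theta_j\theta_k\sigma_{jk},\qquad\tau_{jk}=\theta_j\theta_k\sigma_{jk}^* .$$
Both $s_{jk}$ and $\tau_{jk}$ are symmetric in $j,k$. The $s_{jk}$ commute with one another, and so do the $\tau_{jk}$, because each is a quadratic expression in anticommuting operators. They act as
$$s_{jk}:M(i,d,u)\to M(i+2,d+1,u+2),\qquad\tau_{jk}:M(i,d,u)\to M(i+2,d-1,u+1).$$
For $b\in\mathcal B$ set
$$X_b=\sum_{j<k}b_{jk}s_{jk},\qquad Y_b=\sum_{j<k}b_{jk}\tau_{jk}.$$

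**Proposition 3.4.** *For every $b\in\mathcal B$,*
$$g_i\le\sum_u\Big(\dim\ker X_b|_{L(i,m-1,u)}+\dim\ker Y_b|_{M(i,m,u)}\Big).$$

*Proof.* The operators $\theta_je_j$ and $\theta_j\nu_j$ raise $u$ by one. The operators $\theta_je_j^*$ and $\theta_j(1-\nu_j)$ preserve $u$. It follows that:

- $\Gamma_0$ raises $u$ by one;
- $X_b$ raises $u$ by two, and $\Gamma_+-X_b$ raises $u$ by one;
- $Y_b$ raises $u$ by one, and $\Gamma_--2Y_b$ preserves $u$.

For $\xi\in\mathcal K$, order the components of $\xi$ and $\eta=E\xi$ as
$$\cdots<\eta^{(u)}<\xi^{(u)}<\eta^{(u+1)}<\xi^{(u+1)}<\cdots,$$
and filter $\mathcal K$ by the last nonzero component.

Suppose that this component is $\xi^{(u)}$. The first equation of (3.1), in degree $u$, gives $F'\xi^{(u)}=0$. The second, in degree $u+2$, gives $X_b\xi^{(u)}=0$.

Suppose instead that it is $\eta^{(u)}$. The third equation, in degree $u+1$, gives $Y_b\eta^{(u)}=0$.

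So the successive quotients of the filtration embed in the stated kernels. $\square$

**Lemma 3.5.** *On $M(i,d,u)$, write $v=d-u=|S\setminus I|$ and $z=n-i-v$. Sums below are over $j<k$.*

1. *Each $s_{jk}$ commutes with $F'$. If $L(i,d,u)\ne0$, then $v\le z$.*
2. *$\sum s_{jk}^*s_{jk}=v(z+1)$ on $L(i,d,u)$, and $\sum s_{jk}s_{jk}^*=u(u-1)$ on $M(i,d,u)$.*
3. *$\sum\tau_{jk}^*\tau_{jk}=v(v-1)$ and $\sum\tau_{jk}\tau_{jk}^*\le(i+1)^2/4$ on $M(i,d,u)$.*

*Proof.* On the factors $j,k$ of $P$, the operator $\sigma_{jk}$ sends $x_k$ to $x_jx_k$, sends $x_j$ to $-x_jx_k$, and kills $1$ and $x_jx_k$. Thus $\sigma_{jk}(e_j^*+e_k^*)=0$, which gives the first claim of (1). For the second claim, note that $F'$ is the lowering operator on the factors outside $I$, where the weight is $v-z$.

Let $\pi_{jk}$ interchange the two factors. Then
$$\sigma_{jk}^*\sigma_{jk}=1-\pi_{jk},\qquad\sigma_{jk}\sigma_{jk}^*=2\nu_j\nu_k.$$
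For a set $T$ of indices, put $F_T=\sum_{j\in T}e_j^*$. On the span of the $x_S$ with $|S\cap T|=p$, we have
$$\sum_{j<k\text{ in }T}(1-\pi_{jk})=p(|T|-p+1)-F_T^*F_T .$$
Taking $T$ to be the complement of $I$ gives the first formula in (2). Taking $T=I$ gives $\sum\tau_{jk}\tau_{jk}^*\le u(i-u+1)\le (i+1)^2/4$. The other two formulas count the pairs in $I\cap S$ and in $S\setminus I$. $\square$

## 4. Vanishing of ghost terms

In this section we show that both operators in Proposition 3.4 are injective when $i$ is slightly below $n/6$. Injectivity on a given space is a Zariski open condition on $b$. We may therefore test each space with a different matrix.

**Lemma 4.1.** *If $i(3m+3+4\sqrt n)<m^2-1$, then $X_b$ is injective on every $L(i,m-1,u)$ for general $b$.*

*Proof.* Let $\omega$ be a primitive $n$th root of unity, and take $b_{jk}=\omega^{jk}$ for $j\ne k$. The full matrix $(\omega^{jk})$ has operator norm $\sqrt n$, so $\|b\|\le\sqrt n+1$. Write $X=X_b$. Since $X^*X\ge[X^*,X]$, it suffices to show that this commutator is positive on $L(i,m-1,u)$.

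Set
$$\varphi_{j0}=\theta_je_j,\qquad\varphi_{j1}=\theta_j\nu_j,\qquad\bar\varphi_{j1}=\varphi_{j0},\qquad\bar\varphi_{j0}=-\varphi_{j1}.$$
Then $s_{jk}=\sum_{t=0}^1\bar\varphi_{jt}\varphi_{kt}$. Operators $\varphi$ or $\varphi^*$ with different first indices anticommute. Moreover $\varphi_{kt}\varphi_{kt'}^*=\delta_{tt'}p_k$, where $p_k$ is the projection onto the basis vectors with $k\in I\cap S$.

Disjoint pairs of indices contribute nothing to $[X^*,X]$. For distinct $j,k,l$, the anticommutation rules give
$$[s_{jl}^*,s_{jk}]=-\sum_{t,t'}\varphi_{kt}K_j^{tt'}\varphi_{lt'}^*,\qquad\text{where }\ K_j^{tt'}=\bar\varphi_{jt'}^*\bar\varphi_{jt}+\bar\varphi_{jt}\bar\varphi_{jt'}^* .$$
Regard $K_j=(K_j^{tt'})$ as a self-adjoint operator on $\mathbb C^2\otimes M$. It has three cases:

- If $j\notin I$, it is unitarily equivalent to the interchange of $\mathbb C^2$ with the $j$th factor of $P$.
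- If $j\in I\cap S$, it is the identity.
- If $j\in I\setminus S$, it is zero.

Hence $K_j\le1$ and $K_j^{00}+K_j^{11}=o_j+2p_j$.

Put $\Xi_{jt}=\sum_kb_{jk}\varphi_{kt}$. Adding and subtracting the terms with $k=l$, and using $|b_{jk}|=1$, we obtain
$$[X^*,X]=\sum_{j<k}[s_{jk}^*,s_{jk}]+\sum_{j\ne k}p_k(o_j+2p_j)-\sum_{j,t,t'}\Xi_{jt}K_j^{tt'}\Xi_{jt'}^* .\tag{4.1}$$

Let $\zeta\in L(i,m-1,u)$ be a unit vector. By Lemma 3.5(2), the first sum in (4.1) contributes
$$(m-1-u)(m-i+u+1)-u(u-1)$$
to $\langle\zeta,[X^*,X]\zeta\rangle$. The second sum contributes $u(n-i)+2u(u-1)$. Since $K_j\le 1$, the sum that is subtracted is at most
$$\sum_{j,t}\|\Xi_{jt}^*\zeta\|^2\le\|b\|^2\sum_{k,t}\|\varphi_{kt}^*\zeta\|^2\le2u(\sqrt n+1)^2 .$$
The terms in $u^2$ cancel. Using $u\le i$, we get
$$\|X\zeta\|^2\ge(m-1)(m-i+1)-u(n+4\sqrt n+5)\ge m^2-1-i(3m+3+4\sqrt n)>0.\qquad\square$$

**Lemma 4.2.** *If $i<\lfloor m/2\rfloor$, then $Y_b$ is injective on every $M(i,m,u)$ for general $b$.*

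*Proof.* Each $\tau_{jk}$ preserves the set $\Omega=I\cup S$. It therefore suffices to treat the summand with a fixed $\Omega$, and $|\Omega|\ge m$. Choose $\kappa=\lfloor m/2\rfloor$ disjoint pairs in $\Omega$. Let $b_{jk}=1$ on these pairs and $b_{jk}=0$ otherwise. Then $[Y_b^*,Y_b]$ is the sum of the commutators $[\tau_{jk}^*,\tau_{jk}]$ over the chosen pairs.

Fix $I$, and let $n_r$ be the number of chosen pairs that meet $I$ in $r$ elements. A pair disjoint from $I$ lies in $S$ and contributes $2$. A pair meeting $I$ once contributes $0$. A pair contained in $I$ contributes $-(1-\pi_{jk})\ge-2$. Thus
$$[Y_b^*,Y_b]\ge2(n_0-n_2)=2(\kappa-n_1-2n_2)\ge2(\kappa-i)>0.\qquad\square$$

**Theorem 4.3.** *If $i(3m+3+4\sqrt n)<m^2-1$, then $g_i=0$. In particular, $g_i=0$ when $6i\le n-3\sqrt n$.*

*Proof.* The hypothesis gives $i<m/3\le\lfloor m/2\rfloor$. A general $b$ then satisfies the conclusions of both lemmas, and Proposition 3.4 gives $g_i=0$.

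If $6i\le n-3\sqrt n$, then
$$i(3m+3+4\sqrt n)\le\frac{(n-3\sqrt n)(3n+8\sqrt n+9)}{12}<\frac{n^2}{4}<m^2-1.\qquad\square$$

This proves (A.2).

**Example 4.4.** Let $n=29$, so that $m=15$. Theorem 4.3 applies with $i=3$. The bound from [D1] is $\beta_{3,18}(R)\le 9694845$. We obtain
$$\beta_{3,18}(R)=\beta_{28,42}(R)=0,\qquad\beta_{4,18}(R)=\beta_{27,42}(R)=3225151770 .$$

## 5. Asymptotic Betti numbers

In this section we bound the kernels in Proposition 3.4 for all $i<m$. We begin with a general lemma about commuting operators.

**Lemma 5.1.** *Let $s_1,\dots,s_N$ be commuting operators on a finite dimensional Hermitian space. Let $V_0,\dots,V_w$ be subspaces with $s_\alpha V_r\subseteq V_{r+1}$ for all $\alpha$ and all $r<w$. Suppose there are positive numbers $\lambda_r,\mu_r$ such that*
$$\sum_\alpha\|s_\alpha\zeta\|^2\ge\lambda_r\|\zeta\|^2\quad(\zeta\in V_r),\qquad\sum_\alpha\|s_\alpha^*\zeta\|^2\le\mu_r\|\zeta\|^2\quad(\zeta\in V_{r+1}).$$
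*Then a general linear combination $X$ of the $s_\alpha$ satisfies*
$$\dim\ker X|_{V_0}\le\dim V_0\cdot\prod_{r=0}^{w-1}\frac{\mu_r}{\lambda_r}.$$

*Proof.* Choose $X$ of maximal rank on $V_0$. Set $N_0=\ker X|_{V_0}$ and $N_{r+1}=\sum_\alpha s_\alpha N_r$.

Let $\zeta_0\in N_0$, and let $X'$ be any linear combination of the $s_\alpha$. The rank of $X+\varepsilon X'$ on $V_0$ is constant near $\varepsilon=0$. So $\zeta_0$ extends to a power series $\sum\zeta_r\varepsilon^r$, with coefficients in $V_0$, that is killed by $X+\varepsilon X'$. This means that $X\zeta_r=-X'\zeta_{r-1}$ for $r\ge1$. Since $X$ and $X'$ commute, it follows that
$$(X')^w\zeta_0=(-1)^wX^w\zeta_w .$$
The powers $(X')^w$ span all products of $w$ of the $s_\alpha$. Hence $N_w\subseteq X^wV_0$, and so $\dim N_w\le\dim V_0$.

Let $\Pi_r$ be the orthogonal projection onto $N_r$. Then $s_\alpha\Pi_r=\Pi_{r+1}s_\alpha\Pi_r$. In the Hilbert–Schmidt norm, this gives
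$$\lambda_r\dim N_r\le\sum_\alpha\|s_\alpha\Pi_r\|^2\le\sum_\alpha\|\Pi_{r+1}s_\alpha\|^2\le\mu_r\dim N_{r+1}.$$
Multiplying these inequalities proves the lemma. $\square$

**Theorem 5.2.** *For $1\le i<m$,*
$$g_i\le4\cdot2^n\binom ni\,e^{-(m-i)^2/(15m)} .$$

*Proof.* Put $\delta=m-i$, $w=\lfloor\delta/12\rfloor$ and
$$u_0=\frac i2+\frac\delta4=\frac m2-\frac\delta4 .$$
Let $\Delta=2^n\binom ni$ be the number of pairs $(I,S)$ with $|I|=i$. We apply Proposition 3.4 with $b$ general, and split the sum at $u_0$.

*Terms with $u>u_0$.* Their total is at most the number of pairs $(I,S)$ with $|I|=i$ and $|I\cap S|>i/2+\delta/4$. Hoeffding's inequality for $i$ fair coins bounds this number by
$$\Delta\, e^{-2(\delta/4)^2/i}\le\Delta\, e^{-\delta^2/(8m)} .$$

*Terms with $u\le u_0$, for $X_b$.* Apply Lemma 5.1 to the $s_{jk}$ and to
$$V_r=L(i+2r,\,m-1+r,\,u+2r).$$
We may assume that $V_0\ne0$. In the notation of Lemma 3.5, the space $V_r$ has $v=m-1-u-r$, and $z-v$ is nonnegative and independent of $r$. So we may take
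$$\lambda_r=(m-1-u-r)^2,\qquad\mu_r=(u+2r+2)^2 .$$
For $r<w$ we have
$$(m-1-u-r)-(u+2r+2)\ge\frac\delta2-3w\ge\frac\delta4,\qquad u+2r+2\le\frac m2 .$$
Hence $\lambda_r/\mu_r\ge(1+\delta/(2m))^2$.

*Terms with $u\le u_0$, for $Y_b$.* Apply Lemma 5.1 to the $\tau_{jk}$ and to
$$V_r=M(i+2r,\,m-r,\,u+r).$$
By Lemma 3.5(3) we may take
$$\lambda_r=(m-u-2r-1)^2,\qquad\mu_r=\Big(\frac{i+2r+3}2\Big)^2 .$$
For $r<w$ we have
$$(m-u-2r-1)-\frac{i+2r+3}2\ge\frac{3\delta}4-3w\ge\frac\delta2,\qquad\frac{i+2r+3}2\le\frac m2 .$$
Again $\lambda_r/\mu_r\ge(1+\delta/(2m))^2$.

The dimensions of all the spaces $V_0$ add up to at most $\Delta$. We have $\log(1+x)\ge4x/5$ for $0\le x\le1/2$, and $w\ge\delta/12-1$. So the terms with $u\le u_0$ total at most
$$\Delta\Big(1+\frac\delta{2m}\Big)^{-2w}\le\Delta\,e^{-4w\delta/(5m)}\le e^{4/5}\,\Delta\,e^{-\delta^2/(15m)} .$$
The theorem follows because $1+e^{4/5}<4$. $\square$

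**Corollary 5.3.** *Statement* (A.3) *of the Main Theorem holds.*

*Proof.* Combine Theorem 5.2 with Lemma 2.4. If $m-i\ge8\sqrt{n\log n}$, then $(m-i)^2/(15m)\ge7\log n$, which gives the last assertion. $\square$

## References

[Ad] K. Adiprasito, *Combinatorial Lefschetz theorems beyond positivity*, arXiv:1812.10454.

[BJP] M. Bläser, G. Jindal, A. Pandey, *A deterministic PTAS for the commutative rank of matrix spaces*, Theory Comput. 14 (2018).

[Da] E. Dannetun, *Betti numbers of ideals generated by $n+1$ powers of general linear forms*, arXiv:2602.19978.

[D1] R. Diethorn, S. Güntürkün, A. Hardesty, P. Mete, L. Şega, A. Sobieska, O. Veliche, *Homological properties of rings defined by $n+1$ general quadrics in $n$ variables*, arXiv:2602.09939.

[D2] R. Diethorn, S. Güntürkün, A. Hardesty, P. Mete, L. Şega, A. Sobieska, O. Veliche, *A study of a quadratic almost complete intersection ring and its linked Gorenstein ring*, preprint (2025).

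[Gu] L. Gurvits, *Classical complexity and quantum entanglement*, J. Comput. System Sci. 69 (2004), 448–484.

[MM] J. Migliore, R. M. Miró-Roig, *On the minimal free resolution of $n+1$ general forms*, Trans. Amer. Math. Soc. 355 (2003), 1–36.

[PR] K. Pardue, B. Richert, *Syzygies of semi-regular sequences*, Illinois J. Math. 53 (2009), 349–364, and its errata.

[St] R. Stanley, *Weyl groups, the hard Lefschetz theorem, and the Sperner property*, SIAM J. Algebraic Discrete Methods 1 (1980), 168–184.

[Wa] J. Watanabe, *The Dilworth number of Artinian rings and finite posets with rank function*, Adv. Stud. Pure Math. 11 (1987), 303–312.
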